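\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{defin}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{Structural Interventions in Nonlinear Network Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Zhao and Zhou show that, in a linear-quadratic network game, the effect of changing links within a set $S$ of players can be computed from centrality statistics of $S$ alone. We remove the assumption of linear best responses. For arbitrary heterogeneous strongly convex costs, the players outside $S$ can be replaced by $O_\eps(|S|)$ auxiliary players, so that all interventions on $S$ are evaluated to within a fraction $\eps$ of the range predicted by the linear model. The bound does not depend on the size of the network, on the costs, or on how close the game is to instability. In the linear case the original formula is recovered exactly. We also determine, up to logarithmic factors, how much information must be added to the centrality statistics. It is $|S|/\eps^2$ bits when walks visit $S$ a bounded number of times on average, and $|S|/\eps^3$ bits in general.
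\end{abstract}

\section{Introduction}

A planner who creates or severs a few links changes the incentives of the players at their ends and, through them, of everybody else. It would seem that she must know the whole network to compare such policies. Sun, Zhao and Zhou (2021) (SZZ hereafter) show that in the model of Ballester, Calv\'o-Armengol and Zenou (2006) she does not. Their Proposition 1 states that a change $C$ in the links within a set $S$ changes the aggregate action by
\begin{equation}\label{szz}
b_S'\,\delta C_{SS}\,(I-\delta M_{SS}C_{SS})^{-1}x^*_S .
\end{equation}
Here $\delta$ is the strength of interaction, and $M$, $b$ and $x^*$ are the Leontief inverse, the Katz-Bonacich centralities and the equilibrium before the intervention. A single list of statistics of $S$ thus evaluates all the exponentially many interventions on $S$.

Formula \eqref{szz} requires linear best responses. It fails when players face capacity limits or participation thresholds, and SZZ leave nonlinear responses as an open direction. The difficulty is that the rest of the network then reacts to $S$ through a nonlinear function of $|S|$ variables. This function is composed of the responses of arbitrarily many players along arbitrarily long walks. Can it still be summarized briefly?

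In this paper, we show that it can. Proposition \ref{p-red} replaces the rest of the network by a number of auxiliary players proportional to $|S|$. The resulting game evaluates every intervention on $S$ with error at most $\eps\Lambda$, where $\Lambda$ is the range of outcomes predicted by the linear formula. The constant of proportionality depends only on $\eps$. We impose the usual spectral condition, with no margin. In a linear game there are no auxiliary players and no error, and the result is \eqref{szz}.

More specifically, we use the fact that a player can respond nonlinearly only by absorbing part of the shock that reaches her, and that a shock can be absorbed only once. The total nonlinearity along a typical walk is therefore bounded, however long the walk is (Lemma \ref{l-mass}). After a small perturbation, a walk meets $O(1/\eps)$ nonlinear responses on average. We eliminate the linear responses exactly, as SZZ do, and sample the nonlinear ones.

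Next, we ask how short a summary of any form can be. Let $\kappa$ be the average number of visits to $S$ made by the walks that $\Lambda$ counts. Proposition \ref{p-bits} shows that, up to logarithmic factors,
\[
|S|\,\eps^{-2}\min\{\kappa,1/\eps\}
\]
bits beyond the local statistics are sufficient and, for $|S|$ large enough, necessary. In particular, no exact formula in those statistics exists for nonlinear games.

Our paper belongs to the literature on interventions in networks. Sun, Zhao and Zhou (2025) rederive and extend the formulas of SZZ with generating functions, still for walk counts. For nonlinear games, Belhaj, Bramoull\'e and Dero\"ian (2014) study bounded actions, and Parise and Ozdaglar (2019) give a sensitivity analysis of equilibria. Neuman and Tuschmann (2026) and Amini and Wu (2026) approximate equilibrium actions by computations on neighborhoods of a player. The size of those neighborhoods depends on the network and on how fast influence decays, whereas our bounds depend on neither.

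The paper also relates to Kron reduction of electrical networks (D\"orfler and Bullo, 2013). Van der Schaft, Besselink and Huijzer (2024) give conditions for exact reduction of nonlinear circuits, and a recent preprint (arXiv:2612.22878) proves incompressibility results for power-law resistors.

We borrow several tools. Lemma \ref{l-mass} is a discrete analogue of the $L^1$ estimate of Brezis and Strauss (1973), and the truncation of long walks follows Khasminskii (1959). The sampling is Maurey's method (Pisier, 1981), which Barron and Klusowski (2018) apply to deep neural networks. The proof of Proposition \ref{p-bits} uses an entropy theorem of Rudelson and Vershynin (2006) and a form of the contraction principle of Ledoux and Talagrand (1991). That principle also underlies the complexity bounds of Golowich, Rakhlin and Shamir (2018) and Nakhleh and Nowak (2026).

\section{Interventions with nonlinear responses: Theory}

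\subsection{Setup}

\textsc{Baseline game}~ The players $N=\{1,\dots,n\}$ are connected by a nonnegative matrix $G=(g_{ik})$, which may be weighted and directed. Player $i$ chooses $a_i\ge0$ and receives
\[
\theta_ia_i-c_i(a_i)+\delta\sum_{k\ne i}g_{ik}a_ia_k+\tfrac{\delta}{2}g_{ii}a_i^2,\qquad \delta>0 .
\]
The cost $c_i$ is proper and lower semicontinuous, may take the value $+\infty$, and is such that $c_i(a)-a^2/2$ is convex.\footnote{We allow $g_{ii}>0$ because eliminating players creates self-loops.} The \emph{response function} $f_i(z)=\arg\max_{a\ge0}\{za-c_i(a)\}$ is nonnegative, nondecreasing and $1$-Lipschitz. Every such function arises from some cost. When the spectral radius satisfies $\delta\rho(G)<1$, the equilibrium $x^*$ is the unique solution of
\begin{equation}\label{eq}
x_i=f_i\big(\theta_i+\delta(Gx)_i\big),\qquad i\in N .
\end{equation}
We call the argument of $f_i$ the \emph{incentive} of player $i$.

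\begin{ex}
The linear game of SZZ has $f_i(z)=z^+$ and $\theta\ge0$. Thresholds and capacity limits correspond to $f_i(z)=\min\{z^+,k_i\}$ with $\theta_i$ of either sign. Logit choice probabilities, as in Brock and Durlauf (2001), correspond to $f_i(z)=1/(1+e^{-4z})$. These types may be mixed freely.
\end{ex}

\noindent\textsc{Interventions}~ Fix a set $S$ of $s$ players, and networks $0\le\lo G\le G\le\hi G$ that agree outside $S\times S$. An intervention $C$ is \emph{admissible} if $\hat G=G+C$ lies between $\lo G$ and $\hi G$. For example, if $\lo G_{SS}$ is empty and $\hi G_{SS}$ is complete, every intervention on $S$ in the sense of SZZ is admissible. The new equilibrium is $\hat x^*$, and $\Delta x^*=\hat x^*-x^*$. Given weights $w\ge0$, the \emph{effect} of $C$ is $w'\Delta x^*$. The choice $w=\one$ gives the aggregate action, and a unit vector gives the action of any one player.

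\smallskip
\noindent\textsc{Assumption}~ We assume $\delta\rho(\hi G)<1$. This is the spectral condition of SZZ, required of each admissible intervention.

\smallskip
\noindent\textsc{Notation}~ Inequalities and absolute values are entrywise. The constants in $O(\cdot)$ and $\lesssim$ are absolute. Let $M(G)=(I-\delta G)^{-1}$ and $b(G)=M(G)'w$, and write $\hi M$, $\hi b$ for their values at $\hi G$. Let $\lo x,\hi x$ be the equilibria on $\lo G,\hi G$, and let $\lo z,\hi z$ be the corresponding incentives.

\begin{defin}
Let $q=\delta(\hi G-\lo G)\lo x$ and $h=\hi Mq$. The \emph{linear range} and the \emph{visit index} are
\[
\Lambda=w'h=\hi b_S'q_S,\qquad \kappa=\hi b_S'h_S/\Lambda .
\]
The \emph{local data} consist of $\delta$, the $S\times S$ blocks of $\lo G,G,\hi G$, the statistics $M_{SS}(G)$ and $b_S(G)$, and $(f_i,\lo z_i)_{i\in S}$.
\end{defin}

In the linear game, $\Lambda=w'(\hi x-\lo x)$. If $\Lambda=0$, all effects vanish by Lemma \ref{l-mass} below, so we assume $\Lambda>0$. The number $\Lambda$ is a weighted sum of walks ending in $S$, and $\kappa\ge1$ is their average number of visits to $S$. If $w=\one$, then $\kappa\le\max_{i\in S}\hi b_i$. Block inversion gives
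\begin{equation}\label{schur}
\hi M_{SS}^{-1}=M_{SS}(G)^{-1}-\delta(\hi G-G)_{SS},\qquad
\hi b_S'\hi M_{SS}^{-1}=b_S(G)'M_{SS}(G)^{-1}.
\end{equation}
Hence the local data determine $\hi M_{SS}$, $\hi b_S$, $\Lambda$ and $\kappa$.

\subsection{The equivalence and the limits of the linear formula}

SZZ derive \eqref{szz} by identifying a structural intervention with a change in characteristics. That step does not use linearity. Let $\Phi(\Delta\theta_S)$ be the equilibrium on $G$ after the characteristics of $S$ change by $\Delta\theta_S$.

\begin{lem}\label{l-eq}
For each admissible $C$, the equation $\Delta\theta_S=\delta C_{SS}\Phi_S(\Delta\theta_S)$ has a unique solution $\Delta\theta_S^*$, and $\hat x^*=\Phi(\Delta\theta_S^*)$.
\end{lem}

In the linear game, $\Phi_S$ and $w'\Phi$ are affine at interior equilibria, with slopes $M_{SS}$ and $b_S'$. In general they depend on every response function in the network, and the problem is to summarize them. Define the \emph{absorption} of player $i$ by
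\[
\lambda_i=(\hi z_i-\lo z_i)-(\hi x_i-\lo x_i)\ge0 .
\]
It vanishes exactly when $f_i$ has slope one on $[\lo z_i,\hi z_i]$.

\begin{lem}[Total absorption]\label{l-mass}
We have $\hi M\lambda=h-(\hi x-\lo x)\le h$. For every admissible $C$, we have $0\le\hat x^*-\lo x\le h$ and
\[
0\le \delta M(\hat G)(\hat G-\lo G)\lo x-(\hat x^*-\lo x)\le\hi M\lambda .
\]
\end{lem}

Starting from $\lo G$, the linear formula therefore overstates every change, and its error is largest at $\hi G$. That error may be as large as $\Lambda$ itself. What we use is the bound $\hi M\lambda\le h$, which limits the absorption accumulated along walks without any reference to their length.

\subsection{Effects of a structural intervention}

A \emph{reduced game} is a game of the form \eqref{eq} on a set $S\cup T$, with network $G^\circ$ and weights $w^\circ\ge0$, in which the members of $S$ keep their response functions. We require $G^\circ+C\ge0$ and $\delta\rho(G^\circ+C)<1$ for every admissible $C$, where $C$ acts on the block $S\times S$ as before. Its equilibria are marked by $\circ$.

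\begin{pro}[Effects of structural interventions]\label{p-red}
For every game and every $\eps\in(0,1/2]$, there is a reduced game with the following properties.
\begin{enumerate}[(i)]
\item $|T|\le s\cdot\exp\big(O(\eps^{-1}\log^2(1/\eps))\big)$.
\item For all admissible interventions simultaneously,
\[
\big|w^{\circ\prime}\Delta x^\circ-w'\Delta x^*\big|\le\eps\Lambda,
\qquad
\sum_{i\in S}w_i\,|\hat x_i^\circ-\hat x_i^*|\le\eps\Lambda .
\]
\item If $\lambda_i=0$ for all $i\notin S$, then $T$ is empty,
\[
\delta G^\circ=I-M_{SS}(G)^{-1},\qquad w^{\circ\prime}=b_S(G)'M_{SS}(G)^{-1},
\]
and the reduction is exact: $\hat x^\circ=\hat x_S^*$ and $w^{\circ\prime}\Delta x^\circ=w'\Delta x^*$.
\end{enumerate}
\end{pro}

Part (iii) contains the result of SZZ. In the linear game, the equilibrium conditions of the reduced game read $(M_{SS}^{-1}-\delta C_{SS})\hat x_S^*=M_{SS}^{-1}x_S^*$. The effect is then $b_S'M_{SS}^{-1}\Delta x_S^*=b_S'\delta C_{SS}\hat x_S^*$, which is \eqref{szz}.

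The reduced game is built once, before any intervention is chosen. The construction uses the two extreme equilibria, linear algebra and random sampling, and it succeeds with probability at least $3/4$. Its auxiliary players are modified copies of players outside $S$.

Because (ii) is uniform in $C$, the planner can also optimize in the reduced game. Consider any feasible set of admissible interventions, such as cutting $k$ links or building $k$ bridges, with any cost of intervening. A policy that is optimal in the reduced game is within $2\eps\Lambda$ of optimal in the original one.

\section{The information needed to evaluate interventions}

\subsection{The optimal length of a summary}

The bound on $|T|$ grows quickly as $\eps$ falls. If the summary need not be a game, the dependence on $\eps$ is polynomial, and we can identify it.

\begin{defin}
For $\bar\kappa\in[1,\infty]$, let $\mathcal B(s,\eps,\bar\kappa)$ be the least number of bits with the following property. To every game with $|S|=s$ and $\kappa\le\bar\kappa$ one can assign a message of that length, so that one fixed rule recovers the effect of every admissible intervention, to within $\eps\Lambda$, from the message and the local data.
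\end{defin}

For linear games, \eqref{szz} says that the empty message suffices.

\begin{pro}\label{p-bits}
Let $K=\min\{\bar\kappa,1/\eps\}$.
\begin{enumerate}[(i)]
\item For all $s$, $\bar\kappa$ and $\eps\in(0,1/2]$,
\[
\mathcal B(s,\eps,\bar\kappa)\lesssim \frac{sK}{\eps^2}\,\log^4(s/\eps).
\]
\item If $\bar\kappa\ge5$, $\eps$ is below an absolute constant, and $s\ge20K^2\log(1/\eps)$, then
\[
\mathcal B(s,\eps,\bar\kappa)\gtrsim \frac{sK}{\eps^2\log^5(1/\eps)} .
\]
This holds even if only the aggregate action, $w=\one$, is considered.
\end{enumerate}
\end{pro}

Two points are worth noting. First, the cost of nonlinearity is essentially a fixed number of bits per targeted player, although there are $2^{s(s-1)/2}$ ways to link these players.

Second, the exponent of $1/\eps$ rises from two to three as walks return to $S$ more often, and then stops rising. The reason is that cutting a link in $S$ lets the planner choose which part of an outside response function is used. More visits to $S$ give her more such choices, and hence more that she needs to know. Lemma \ref{l-mass} ends this growth at about $1/\eps$ visits.

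\subsection{Small interventions}

The tolerance $\eps\Lambda$ is common to all interventions, and may be too coarse for one that changes few links. At a polynomial cost, each intervention can have its own tolerance.

\begin{corr}\label{c-rel}
Suppose that $\lo G$, $G$ and $\hi G$ are zero-one matrices. The local data of at most $s^2$ subintervals of $[\lo G,\hi G]$, together with $(s/\eps)^{O(1)}$ bits, determine the effect of each admissible $C$ with entries in $\{0,\pm1\}$ to within $\eps\,\delta\,\hi b'|C|x^*$.
\end{corr}

\section{Extensions and concluding remarks}

\subsection{Hybrid interventions}

Suppose the planner may also choose characteristics between $\lo\theta\le\theta$ and $\hi\theta\ge\theta$, where these vectors agree outside $S$. Let $\lo x$ and $\hi x$ be the equilibria at $(\lo G,\lo\theta)$ and $(\hi G,\hi\theta)$, and add $\hi\theta-\lo\theta$ to $q$. The system \eqref{norm} of the Appendix still holds with $0\le\hat q\le q$. Hence Propositions \ref{p-red} and \ref{p-bits}(i) cover all these interventions, with $(\theta-\lo\theta)_S$ added to the characteristics of $S$ in the reduced game.

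\subsection{Strategic substitutes}

Let $\delta<0$ and $|\delta|\rho(\hi G)<1$. Then $0\le x_i\le a_i^{\max}:=f_i(\theta_i)$. Give each player a twin with action $\check x_i=a_i^{\max}-x_i$. The equilibrium satisfies
\[
x=f\big(\theta-|\delta|\hat Ga^{\max}+|\delta|\hat G\check x\big),\qquad
\check x=a^{\max}-f\big(\theta-|\delta|\hat Gx\big).
\]
With responses truncated to $[0,a_i^{\max}]$, this is a game of complements whose network has the same spectral radius. In it, $C$ is a hybrid intervention on $2s$ players. Both upper bounds therefore apply to this doubled game, with $\Lambda\le2|\delta|\,\hi b'(\hi G-\lo G)a^{\max}$ and $\hi b$ computed at $|\delta|$.

\subsection{Concluding remarks}

The local evaluation of structural interventions survives nonlinear responses to any prescribed accuracy, and we have found its informational cost up to logarithms. Several questions remain. We do not know whether a reduced game with $s\cdot\eps^{-O(1)}$ players always exists, and the decoding rule in Proposition \ref{p-bits} is not computationally efficient. Our reduced games and our lower-bound examples are weighted and directed, so we have not shown that the bounds are sharp for undirected networks. Finally, errors are measured against the linear range, which can exceed the true range considerably when responses are flat.

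\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Proofs}

Call a function on $\mathbb R$ \emph{normal} if it is nondecreasing, $1$-Lipschitz and zero at zero. We repeatedly use the following \emph{comparison principle}. Let $A\ge0$ with $\rho(A)<1$, and let $\phi$ act coordinatewise by nondecreasing $1$-Lipschitz functions. The map $y\mapsto\phi(Ay+q)$ is monotone, and its $r$th iterates at $y$ and $\tilde y$ differ by at most $A^r|y-\tilde y|$. It therefore has a unique fixed point, to which all iterations converge. The fixed point lies above every subsolution and below every supersolution.

\medskip
\noindent\textbf{Proof of Lemma \ref{l-eq}:} If $\Delta\theta_S$ solves the equation, then $\Phi(\Delta\theta_S)$ satisfies \eqref{eq} on $G+C$. So it equals $\hat x^*$, and $\Delta\theta_S=\delta C_{SS}\hat x_S^*$. Conversely, $\hat x^*$ satisfies \eqref{eq} on $G$ with characteristics $\theta+\delta C\hat x^*$, so $\delta C_{SS}\hat x^*_S$ is a solution. \hfill$\Box$

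\medskip
\noindent\textbf{Proof of Lemma \ref{l-mass}:} Put $A=\delta\hi G$, $\hat A=\delta\hat G$ and $\hat q=\delta(\hat G-\lo G)\lo x$. The functions $\phi_i(u)=f_i(\lo z_i+u)-f_i(\lo z_i)$ are normal, and $y=\hat x^*-\lo x$ solves
\begin{equation}\label{norm}
y=\phi(u),\qquad u=\hat Ay+\hat q,\qquad\text{where } 0\le\hat A\le A,\quad 0\le\hat q\le q .
\end{equation}
Let $\hi y,\hi u$ be the values at $\hi G$. By comparison, $0\le y\le\hi y\le h$ and $0\le u\le\hi u\le h$. Since $\hi y=\hi u-\lambda=A\hi y+q-\lambda$, we get $\hi y=h-\hi M\lambda$.

Define $\psi_i(t)=t-\phi_i(t)$ on $[0,\hi u_i]$, and extend it by constants on both sides. It is normal, with values in $[0,\lambda_i]$. By \eqref{norm}, $y=M(\hat G)(\hat q-\psi(u))$. Finally, $0\le M(\hat G)\psi(u)\le\hi M\lambda$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{p-red}:}

\emph{Step 1: Conventions.} Add a player $0$ with $\phi_0(u)=u$, whose row in $A$ and $\hat A$ is $w'$ and whose column is zero. Extend $q$, $\hat q$ and $\lambda$ by zero. Then \eqref{norm} still holds, and $y_0=w'(\hat x^*-\lo x)$. Write
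\[
P=S\cup\{0\},\qquad O=N\setminus S,\qquad M=(I-A)^{-1},\qquad b_i=M_{0i}.
\]
Thus $b_0=1$ and $b_i=\hi b_i$ for $i\in N$. From now on, $h$ denotes $M(q+\tau\one_S)$, where $\tau>0$ is chosen from the local data so small that $h_0\le2\Lambda$ and $\sum_{i\in P}b_ih_i\le4\kappa\Lambda$. Then $h_S>0$ and
\begin{equation}\label{basic}
M\lambda\le h,\qquad (M\lambda)_0\le\Lambda,\qquad Ah+q\le h .
\end{equation}
The last inequality is strict on $S$ and is an equality elsewhere.

\smallskip
\emph{Step 2: Smoothing.} Let $\eta=\eps/8$. If $k\in O$ and $\lambda_k>0$, then $h_k>0$, and we put
\[
p_k=\min\Big\{1,\frac{\lambda_k}{\eta h_k}\Big\},\qquad
\tilde\psi_k(u)=\int_0^1\psi_k(u-t\eta h_k)\,dt,\qquad
\chi_k(u)=u-\frac{\tilde\psi_k(u)}{p_k}.
\]
The derivative of $\tilde\psi_k$ is $(\psi_k(u)-\psi_k(u-\eta h_k))/(\eta h_k)\in[0,p_k]$, so $\chi_k$ is normal. If $\lambda_k=0$, put $p_k=0$, $\tilde\psi_k=0$ and $\chi_k(u)=u$. For $k\in O$, replace $\phi_k$ by the normal function
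\[
\tilde\phi_k(u)=u-\tilde\psi_k(u)=(1-p_k)u+p_k\chi_k(u),
\]
and let $\tilde y$ be the new solution of \eqref{norm}.

We have $\tilde\psi_k(u)\le\psi_k(u)\le\tilde\psi_k(u+\eta h_k)$. The first inequality makes $y$ a subsolution of the new system. The second, with $\hat Ah\le h$ and the Lipschitz property on $P$, makes $y+\eta h$ a supersolution. The vector $h$ is also a supersolution. Hence, for every admissible intervention,
\begin{equation}\label{smooth}
0\le y\le\tilde y\le y+\eta h,\qquad \tilde y\le h .
\end{equation}

\smallskip
\emph{Step 3: Eliminating the linear parts.} Put $p_i=1$ for $i\in P$, and define
\[
\Pi=\operatorname{diag}(p),\qquad D=I-\Pi,\qquad B=A(I-DA)^{-1}\Pi,\qquad Q=B_{OO}.
\]
Expand $M=\sum_{r\ge0}((D+\Pi)A)^r$ and cut each product after every factor $\Pi$. This gives $AM\Pi=\sum_{r\ge1}B^r$. So $\rho(B)<1$, and $(I-B)^{-1}=I+AM\Pi$ agrees with $M$ in the columns of $P$. Moreover, for any vectors $v,\xi$,
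\begin{equation}\label{elim}
v=DAv+\Pi\xi\quad\Longrightarrow\quad Av=B\xi .
\end{equation}
Taking $v=\xi=h$ gives $Bh=Ah$.

Let $h^O$ equal $h$ on $O$ and zero on $P$. Since $\Pi h^O\le\lambda/\eta$, \eqref{basic} yields
\begin{equation}\label{few}
\sum_{r\ge1}B^rh^O=AM\Pi h^O\le h/\eta .
\end{equation}
Put $\nu=Bh^O$ and $\Omega=\sum_{i\in P}b_i\nu_i$. The left side of \eqref{few} is $(I-B)^{-1}\nu$, whose entry $0$ is at least $\Omega$. Also $\nu\le h$. Therefore
\begin{equation}\label{omega}
\Omega\le\min\{2/\eta,\,4\kappa\}\,\Lambda .
\end{equation}

For $y_S\in[0,h_S]$, let $\xi(y_S)\in\mathbb R^O$ solve $\xi=\chi(B_{OS}y_S+Q\xi)$, and put $H(y_S)=B_{PO}\,\xi(y_S)$. The matrix $L=(I-Q)^{-1}B_{OS}$ satisfies $Lh_S=h_O$, and
\begin{equation}\label{lip}
0\le\xi(y_S)\le h_O,\qquad |\xi(y_S)-\xi(y_S^\dagger)|\le L\,|y_S-y_S^\dagger| .
\end{equation}
Apply \eqref{elim} to $v=\tilde y$, with $\xi$ equal to $\tilde y$ on $P$ and to $\chi((A\tilde y)_O)$ on $O$. It shows that $\tilde y_P$ solves, with $e=0$,
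\begin{equation}\label{core}
y_P=\phi_P\big(\hat By_P+H(y_S)+\hat q_P+e\big),\qquad \hat B=(B-A+\hat A)_{PP}.
\end{equation}
Here $0\le\hat B\le B_{PP}$. By block inversion, $U:=I-M_{PP}^{-1}$ satisfies
\begin{equation}\label{U}
U=B_{PP}+B_{PO}(I-Q)^{-1}B_{OP}=A_{PP}+A_{PO}(I-A_{OO})^{-1}A_{OP}.
\end{equation}
Suppose $y_P^\dagger$ solves \eqref{core} for some $e$, with $y^\dagger_S\in[0,h_S]$. By \eqref{lip}, $|y_P^\dagger-\tilde y_P|\le U|y_P^\dagger-\tilde y_P|+|e|$. Hence $|y_P^\dagger-\tilde y_P|\le M_{PP}|e|$, and so
\begin{equation}\label{stab}
\max\Big\{|y_0^\dagger-\tilde y_0|,\ \sum_{i\in S}w_i|y_i^\dagger-\tilde y_i|\Big\}\le\sum_{i\in P}b_i|e_i| .
\end{equation}

\smallskip
\emph{Step 4: Sampling.} Set
\[
\gamma=\frac{\eps\eta}{40},\qquad d=\lceil(\eta\gamma)^{-2}\rceil,\qquad
\ell^*=\lceil2/\eta\rceil\lceil\log_2(1/\gamma)\rceil,\qquad R=\lceil s\gamma^{-2}\log(4/\gamma)\rceil .
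\]
If $\nu_i>0$, a \emph{draw from $i$} selects $k\in O$ with probability $B_{ik}h_k/\nu_i$. Define random functions $t_k^\ell$ on $[0,h_S]$ by $t_k^0=0$ and
\begin{equation}\label{tree}
t_k^\ell(y_S)=\chi_k\Big(B_{kS}\,y_S+\frac{\nu_k}{d}\sum_{r=1}^d\frac{t_{k_r}^{\ell-1}(y_S)}{h_{k_r}}\Big).
\end{equation}
The $k_r$ are independent draws from $k$, each with its own independent copy of $t^{\ell-1}_{k_r}$. The sum is omitted if $\nu_k=0$. Since $B_{kS}h_S+\nu_k=h_k$, induction gives $0\le t_k^\ell\le h_k$. It also shows that $t_k^\ell$ moves by at most $\gamma h_k$ when $y_S$ moves by at most $\gamma h_S$.

Fix $y_S$ and let $e_k^\ell=\mathbb E|t_k^\ell-\xi_k|$. Then $e^0\le h_O$. Replacing each $t_{k_r}^{\ell-1}$ by $\xi_{k_r}$ and bounding the variance of the resulting average gives $e^\ell\le Qe^{\ell-1}+Qh_O/\sqrt d$. By \eqref{few}, $\sum_{r\ge1}Q^rh_O\le h_O/\eta$. The terms of this series are nonincreasing, because $Qh_O\le h_O$. Thus $Q^{\lceil2/\eta\rceil}h_O\le h_O/2$, and
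\[
e^{\ell^*}\le Q^{\ell^*}h_O+h_O/(\eta\sqrt d)\le2\gamma h_O .
\]

For $i\in P$ with $b_i\nu_i>0$, take $R_i=\lceil Rb_i\nu_i/\Omega\rceil$ draws $k_r$ from $i$, and put
\[
H_i^\circ=\frac{\nu_i}{R_i}\sum_{r=1}^{R_i}\frac{t_{k_r}^{\ell^*}}{h_{k_r}},
\]
with all draws and copies independent. If $b_i\nu_i=0$, put $H_i^\circ=0$. For fixed $y_S$ and $\sigma\in\{\pm1\}^P$, the sum $\sum_i\sigma_ib_i(H_i^\circ-H_i)$ has mean at most $2\gamma\Omega$. Its independent terms have ranges of length at most $\Omega/R$ and of total length $\Omega$. By Hoeffding's inequality, it exceeds $3\gamma\Omega$ with probability at most $e^{-2R\gamma^2}\le(\gamma/4)^{2s}$.

Take a union bound over the $2^{s+1}$ sign vectors and a grid of mesh $\gamma h_S$, which has at most $(2/\gamma)^s$ points. Moving to the nearest grid point changes each of $H_i$ and $H_i^\circ$ by at most $\gamma\nu_i$. So, with probability at least $3/4$,
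\begin{equation}\label{unif}
\sup_{y_S\in[0,h_S]}\ \sum_{i\in P}b_i\,|H_i^\circ(y_S)-H_i(y_S)|\le5\gamma\Omega\le\eps\Lambda/4 .
\end{equation}
Fix such an outcome.

\smallskip
\emph{Step 5: The reduced game.} Let $T$ contain one player for each copy of a function $t_k^\ell$ with $\ell\ge1$ used above. These players form trees, and $|T|\le(R+s+1)d^{\ell^*}$. This proves (i).

A copy of $k$ has response $\chi_k(z^+)$ and characteristic $-B_{kS}\lo x_S$. Her row in $\delta G^\circ$ consists of the coefficients in \eqref{tree}. The links from $i\in S$ to $T$ are the coefficients in $H_i^\circ$, and
\[
\delta G_{SS}^\circ=B_{SS}-\delta(\hi G-G)_{SS}\ge\delta G_{SS},\qquad
\theta_S^\circ=\lo z_S-\delta(G^\circ_{SS}+\lo G_{SS}-G_{SS})\lo x_S .
\]
The weights $w^\circ$ are $B_{0S}$ on $S$ and the coefficients in $H_0^\circ$ on $T$.

Let $h^\circ>0$ equal $h$ on $S$ and $h_k$ on each copy of $k$. For admissible $C$, we have $\delta(G^\circ+C)h^\circ\le h^\circ$, strictly on $S$. Every cycle meets $S$, so every irreducible block containing a cycle has a strict row. Hence $\delta\rho(G^\circ+C)<1$.

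Put $y_S^\circ=\hat x_S^\circ-\lo x_S$ and $y_0^\circ=w^{\circ\prime}\hat x^\circ-B_{0S}\lo x_S$. Comparison with $0$ and $h^\circ$ gives $y_S^\circ\in[0,h_S]$. By construction, $y_P^\circ$ solves \eqref{core} with $e=H^\circ(y_S^\circ)-H(y_S^\circ)$. By \eqref{smooth}, \eqref{stab} and \eqref{unif}, both $|y_0^\circ-y_0|$ and $\sum_{i\in S}w_i|y_i^\circ-y_i|$ are at most $\eta h_0+\eps\Lambda/4\le\eps\Lambda/2$. Applying this to $C$ and to the zero intervention proves (ii).

If $\lambda_O=0$, then $\tilde y=y$, $\nu=0$, $H=H^\circ=0$ and $B_{PP}=U$. Since $U_{SS}=I-\hi M_{SS}^{-1}$ and $U_{0S}=\hi b_S'\hi M_{SS}^{-1}$, part (iii) follows from \eqref{schur}. \hfill$\Box$

\medskip
For Proposition \ref{p-bits}, we first prove the form of the contraction principle that we need.

\begin{lem}\label{l-gauss}
Let $v_j\in[0,1]^m$ for $j\in S$. Let $\mathcal K$ be the smallest set of triples $(u,t,\pi)\in\mathbb R^m\times\mathbb R\times\mathbb R^S$ that contains each $(v_j,1,\one_{\{j\}})$, is convex, and is closed under $(u,t,\pi)\mapsto(\chi(u),\chi(t),\pi)$ for every normal $\chi$. Fix $\mu\in\mathbb R^S$ and $\alpha>0$, and let $g$ be a standard Gaussian vector in $\mathbb R^m$. With probability at least $1-me^{-\alpha^2/2}$, every triple in the closure of $\mathcal K$ satisfies
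\[
g'u-\pi'\mu\le\max_{j}(g'v_j-\mu_j)+\alpha\sqrt m\,(1-t).
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{l-gauss}:} Every triple satisfies $0\le u\le t\one$. By separability, it suffices to consider a finite list $(u^r,t^r,\pi^r)$ in which each triple is initial or is obtained from earlier ones by one operation. Give a triple the score $g'u-\pi'\mu+\alpha\sqrt m\,t$, and let $r(g)$ be the first index with maximal score. If that triple is initial, the claim holds. It cannot be a convex combination of earlier triples.

For each $r$, order the coordinates so that $u^r$ is nonincreasing. If $u^r$ was obtained as $\chi(u)$, choose an order in which $u$ is nonincreasing too. Let $\iota^{r,k}$ be the indicator of the first $k$ coordinates.

Suppose the triple $r=r(g)$ is $(\chi(u),\chi(t),\pi)$ for an earlier $(u,t,\pi)$. The function $\psi=\mathrm{id}-\chi$ is normal, and comparing scores gives $-g'\psi(u)>\alpha\sqrt m\,\psi(t)$. Now $\psi(u)$ is a nonnegative combination of the $\iota^{r,k}$ with total weight at most $\psi(t)$. Hence $g'\iota^{r(g),k}<-\alpha\sqrt m$ for some $k$. It remains to show that, for each fixed $k$, this has probability at most $e^{-\alpha^2/2}$.

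Let $\beta=\alpha/\sqrt m$ and $W_r=\{g:r(g)=r\}$. If $g\in W_r$ and $\tilde g\in W_l$ with $r\ne l$, then $(g-\tilde g)'(u^r-u^l)>0$. The inequality is strict because ties go to the first index. Also $(\iota^{r,k}-\iota^{l,k})'(u^r-u^l)\ge0$, because $\iota^{r,k}$ selects $k$ largest coordinates of $u^r$. So the translated sets $W_r+\beta\iota^{r,k}$ are disjoint. Their Gaussian measures sum to at most one, that is,
\[
\mathbb E\exp\big(-\beta g'\iota^{r(g),k}-\beta^2k/2\big)\le1 .
\]
Markov's inequality completes the proof. \hfill$\Box$

\medskip
A class $\mathcal Z$ of functions \emph{$t$-shatters} a set if there is a level function on the set such that, for each subset, some member of $\mathcal Z$ is at least $t$ above the level on the subset and at or below the level on its complement. Let $V(t)$ be the largest size of such a set. We use the following bound of Rudelson and Vershynin (2006, Section 4). There is an absolute $c_*>0$ such that, if $\mathcal Z$ is bounded by $1$ on a finite set $X$ and $a,t\in(0,1)$, every subset $\mathcal Z_0$ that is $t$-separated in the supremum norm satisfies
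\begin{equation}\label{rv}
\log|\mathcal Z_0|\lesssim V(c_*at)\,\log(2|X|/t)\,\log^a(2|X|).
\end{equation}

\noindent\textbf{Proof of Proposition \ref{p-bits}(i):} Fix the local data, and apply Steps 1--3 to every game that has them. These games share $U$, $b_P$, $h_P$, $\phi_P$ and $\Lambda$. For each $C$, they also share $\hat q_P$ and $(A-\hat A)_{PP}$. By \eqref{omega}, $\Omega\le16K\Lambda$.

\smallskip
\emph{The function to be encoded.} Put $r(y_S)=B_{PO}(Ly_S-\xi(y_S))$. Then
\[
\hat By_P+H(y_S)=\big(U-(A-\hat A)_{PP}\big)y_P-r(y_S),
\]
so $r$ is the only part of \eqref{core} that the local data do not determine. By \eqref{elim} and \eqref{U}, we also have $r=A_{PO}(I-A_{OO})^{-1}\tilde\psi$, where $\tilde\psi$ is evaluated at $B_{OS}y_S+Q\xi(y_S)$. Since $0\le\tilde\psi\le\lambda_O$ and $M_{PO}=M_{PP}A_{PO}(I-A_{OO})^{-1}$,
\begin{equation}\label{rmass}
r\ge0,\qquad \sum_{i\in P}b_ir_i\le(M\lambda)_0\le\Lambda .
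\end{equation}
In particular, $\tilde y_S$ always lies in
\[
Y=\{y\in[0,h_S]:\ y\le U_{SS}\,y+q_S\}.
\]
Let $\mathcal Z$ be the class of functions $Z(y,\sigma)=\Lambda^{-1}\sum_{i\in P}\sigma_ib_ir_i(y)$ on $Y\times\{\pm1\}^P$ that arise from these games. They are bounded by $1$.

\smallskip
\emph{An energy bound.} For $y\in Y$, put $v_i=y_i/h_i$ on $S$ and $v_0=0$. We have $\sum_{i\in P}b_iU_{ij}=b_j$ for $j\in S$, and $Uh_P\le h_P$. Expanding the square gives
\begin{equation}\label{energy}
\sum_{i\in P}\sum_{j\in S}b_iU_{ij}h_j(v_j-v_i)^2
\le2\sum_{i\in S}b_iv_i\big(y_i-(U_{SS}y)_i\big)\le2\sum_{i\in S}b_iq_i=2\Lambda .
\end{equation}

\smallskip
\emph{The shattering dimension.} Take $m$ points $(y^l,\sigma^l)$, and now let $v_i\in[0,1]^m$ list the $m$ values of $v_i$. For $k\in O$ with $h_k>0$, put
\[
u_k=\big(\xi_k(y^l)/h_k\big)_{l\le m},\qquad t_k=\xi_k(h_S)/h_k,\qquad \pi_{kj}=L_{kj}h_j/h_k .
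\]
The triple $(u_k,t_k,\pi_k)$ lies in the closure of $\mathcal K$. To see this, iterate $\xi\mapsto\chi(B_{OS}y+Q\xi)$ from $\xi=Ly$, for $y=y^1,\dots,y^m,h_S$ at once. After division by $h_k$, each step takes a convex combination with weights $B_{kj}h_j/h_k$ and applies the normal function $\chi_k(h_k\,\cdot)/h_k$. The third component remains $\pi_k$, because $L=B_{OS}+QL$.

For each $i\in P$, apply Lemma \ref{l-gauss} to $g^i=(\sigma_i^lg_l)_{l\le m}$ and to $-g^i$, with $\mu_j=\alpha\|v_j-v_i\|_2$. Require also that $|g^{i\prime}(v_j-v_i)|\le\mu_j$ for all $j$. All these events hold except with probability at most $2(s+1)(m+s)e^{-\alpha^2/2}$, which is below $1/20$ for some $\alpha\lesssim\sqrt{\log(2ms)}$. When they hold, in every game and for all $i$ and $k$,
\[
\Big|g^{i\prime}\Big(\sum_j\pi_{kj}v_j-u_k\Big)\Big|\le2\alpha\sum_j\pi_{kj}\|v_j-v_i\|_2+\alpha\sqrt m\,(1-t_k).
\]
Multiply by $\omega_{ik}=b_iB_{ik}h_k$ and sum over $i$ and $k$. The weights satisfy
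\[
\sum_{i,k}\omega_{ik}=\Omega,\qquad
\sum_k\omega_{ik}\pi_{kj}\le b_iU_{ij}h_j,\qquad
\sum_{i,k}\omega_{ik}(1-t_k)=\sum_ib_ir_i(h_S)\le\Lambda .
\]
By Cauchy--Schwarz and \eqref{energy}, every $Z\in\mathcal Z$ then satisfies
\[
\Big|\sum_lg_lZ(y^l,\sigma^l)\Big|\le2\alpha\sqrt{2m\Omega/\Lambda}+\alpha\sqrt m\le13\alpha\sqrt{Km}.
\]
If the points are $t$-shattered, two members of $\mathcal Z$ give sums that differ by at least $t\sum_l|g_l|$. By the Paley--Zygmund inequality, $\sum_l|g_l|\ge m/2$ with probability greater than $1/20$. Hence $tm/2\le26\alpha\sqrt{Km}$, which gives
\begin{equation}\label{fat}
V(t)\lesssim Kt^{-2}\log(2Ks/t),\qquad 0<t\le1 .
\end{equation}

\smallskip
\emph{The message.} Let $\gamma'=\eps/(512K)$. Choose one point of $Y$ in each cell of a grid of mesh $\gamma'h_S$ that meets $Y$. Let $X$ be the product of this set with $\{\pm1\}^P$, so that $\log|X|\lesssim s\log(1/\eps)$. Let $\mathcal Z_0$ be a maximal $(\eps/16)$-separated subset of $\mathcal Z$ on $X$. Applying \eqref{rv} with $a=1/\log\log(16|X|)$, and then \eqref{fat}, gives
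\[
\log|\mathcal Z_0|\lesssim sK\eps^{-2}\log^4(s/\eps).
\]
The message names a member of $\mathcal Z_0$ within $\eps/16$ of the game's own $Z$ on $X$.

Consider two games with the same local data and message, and mark the second by $\dagger$. By \eqref{lip}, each $Z$ varies by at most $2\gamma'\Omega/\Lambda\le\eps/16$ within a cell. So $|Z-Z^\dagger|\le\eps/4$ everywhere, that is, $\sum_ib_i|r_i-r_i^\dagger|\le\eps\Lambda/4$ on $Y$. The vector $\tilde y_P^\dagger$ solves the first game's equation \eqref{core} with $e=(r-r^\dagger)(\tilde y_S^\dagger)$. By \eqref{stab} and \eqref{smooth}, $|y_0-y_0^\dagger|\le\eps\Lambda/4+\eta h_0\le\eps\Lambda/2$ for every admissible $C$. The effects in the two games therefore differ by at most $\eps\Lambda$. The decoding rule reports the effects in one fixed game with the given data and message. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{p-bits}(ii):} Let $d$ be the largest integer with $700\,\eps\,d\,2^{d/2}\le1$. For small $\eps$, we have $6\le d\le3\log(1/\eps)$. Put
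\[
E=2^d-1,\qquad J=\Big\lfloor\min\Big\{\frac{\bar\kappa-1}{2},\,2\sqrt{E/d}\Big\}\Big\rfloor,\qquad
R=\Big\lfloor\frac{s}{4Jd}\Big\rfloor,\qquad \beta=\frac1{4Jd}.
\]
Then $2\le J\le K$ and $R\ge1$. Below, $j,t\in\{1,\dots,J\}$, $l\in\{1,\dots,R\}$, $a\in\{1,\dots,d\}$, and $I$ ranges over the $E$ nonempty subsets of $\{1,\dots,d\}$. We construct one game for each array of signs $\sigma=(\sigma_{jtlI})$. Such an array has $n_0=J^2RE$ entries.

\smallskip
\emph{The network.} Take $\delta=1$, $\theta=0$ and $G=\lo G$. A link from $i$ to $k$ means that $i$ responds to $k$. A link is \emph{optional} if its weight is $0$ in $\lo G$ and $1$ in $\hi G$. The set $S$ consists of
\begin{itemize}
\item relays $r_0,\dots,r_J$;
\item selectors $(j,t,\pm)$, each with an optional link to $r_{j-1}$;
\item switches $(j,l,a,\pm)$, each with an optional link to $r_0$.
\end{itemize}
These are at most $s$ players, and we add isolated ones to reach $s$. Relay $r_0$ always plays $1$. The other members of $S$ have response $z^+$.

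Outside $S$, there are two players $(j,l,I,\varsigma)$, $\varsigma=\pm$, for each $(j,l,I)$. Such a player has a link of weight $\beta$ to each switch $(j,l,a,\varsigma)$ with $a\in I$. For each $t$, she also has a link of weight $1/J$ to the selector $(j,t,\varsigma\sigma_{jtlI})$. Relay $r_j$ has a link of weight $1/(2RE)$ to each outside player of stage $j$. The network is acyclic, so the spectral condition holds.

\smallskip
\emph{The responses.} Let $\zeta$ be the average over $I$ of $\frac\beta8(3|I|-d-3)$. It is nonnegative because $d\ge6$. Define $z_0=1$ and $z_j=(1-\frac1{2J})z_{j-1}+\zeta$, so that $z_j\ge1/2$ for $j\le J$. Player $(j,l,I,\varsigma)$ has response $u^+-\psi(u)$. Here $\psi=0$ on $(-\infty,0]$, and for $k=0,\dots,d$,
\[
\psi(u)=\begin{cases}
\frac\beta4(k+1)-\varsigma\frac\beta8(-1)^{k^\varsigma}&\text{if }|u-(1-\frac1J)z_{j-1}-\beta k|\le\beta/4,\\[3pt]
\frac\beta4(k+d+2)&\text{if }|u-z_{j-1}-\beta k|\le\beta/4,
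\end{cases}
\]
where $k^+=k$ and $k^-=|I|-k$. Between these intervals $\psi$ is linear, and after the last one it is constant. Since $z_{j-1}/J\ge\beta(d+1)$, every gap has length at least $\beta/2$. Across each gap, $\psi$ rises by an amount in $[0,\beta/2]$. So the response is nonnegative, nondecreasing and $1$-Lipschitz.

\smallskip
\emph{The local data.} For now, let the objective be the action of $r_J$. On $\lo G$, everybody except $r_0$ plays zero. For each $(l,I)$, exactly one of the two outside players of stage $j$ is linked to any given selector of that stage. Hence the local data do not depend on $\sigma$. We have $1\le\Lambda\le1+J\beta d=5/4$. In $\hi b_S'\hi M_{SS}q_S=\kappa\Lambda$, relay $r_0$ contributes nothing and each other relay at most $\Lambda$. The selectors of each stage together contribute at most $\Lambda$, and all switches together at most $1/4$. So $\kappa\le2J+1/4<\bar\kappa$.

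\smallskip
\emph{The interventions.} In each stage $j$, link all selectors except one, say $(j,t_j,+)$. For each $(j,l,a)$, link exactly one of the two switches. Put $v_{jla}=-1$ if it is the $+$ switch and $v_{jla}=1$ otherwise, and let $v_{jlI}=\prod_{a\in I}v_{jla}$. Write $x_j$ for the action of $r_j$.

Suppose $|x_{j-1}-z_{j-1}|\le\beta/4$. For each $(l,I)$, the incentive of the player with $\varsigma=\sigma_{jt_jlI}$ then lies in an interval of the first kind, and that of her partner in one of the second kind. Their values of $k$ sum to $|I|$. Adding their actions and averaging gives
\begin{equation}\label{rec}
x_j-z_j=\Big(1-\frac1{2J}\Big)(x_{j-1}-z_{j-1})+\frac{\beta}{16RE}\sum_{l,I}\sigma_{jt_jlI}\,v_{jlI}.
\end{equation}
Call $\sigma$ \emph{flat} if $|\sum_I\sigma_{jtlI}\prod_{a\in I}v_a|\le2\sqrt{dE}$ for all $j,t,l$ and all $v\in\{\pm1\}^d$. For flat $\sigma$, the last term of \eqref{rec} is at most $\beta/(4J)$ in absolute value. By induction, \eqref{rec} then holds in every stage.

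\smallskip
\emph{Counting.} By Hoeffding's inequality, random signs satisfy the flatness condition for a given $(j,t,l)$ with probability at least $1-2^{d+1}e^{-2d}\ge1/2$. So at least $2^{n_0-n_0/E}$ arrays are flat. A Hamming ball of radius $n_0/4$ has at most $2^{n_0}e^{-n_0/8}$ points. Choosing greedily, we obtain at least $e^{n_0/10}$ flat arrays, any two of which differ in at least $n_0/4$ entries.

Take two of them, $\sigma$ and $\sigma^\dagger$. In each stage, choose the index $t_j$ at which they differ most often. Let $D_{jl}$ count the sets $I$ with $\sigma_{jt_jlI}\ne\sigma^\dagger_{jt_jlI}$, so that $\sum_{j,l}D_{jl}\ge JRE/4$. For uniformly random switches, $\sum_I(\sigma-\sigma^\dagger)_{jt_jlI}\,v_{jlI}$ has variance $4D_{jl}$. Its maximum therefore exceeds its minimum by at least $4\sqrt{D_{jl}}\ge4D_{jl}/\sqrt E$.

The switches of different pairs $(j,l)$ can be set independently, and $(1-\frac1{2J})^J\ge1/2$. By \eqref{rec}, the maximum of $x_J-x_J^\dagger$ exceeds its minimum by at least
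\[
\frac12\cdot\frac{\beta}{16RE}\cdot\frac{JRE}{\sqrt E}=\frac1{128\,d\sqrt E}>4\eps\Lambda .
\]
Before any intervention, $x_J=x_J^\dagger=0$. So the effects of some intervention differ by more than $2\eps\Lambda$, and the two games need different messages. Since $E\gtrsim(\eps d)^{-2}$ and $J\gtrsim Kd^{-3/2}$,
\[
\mathcal B(s,\eps,\bar\kappa)\gtrsim n_0\gtrsim sJE/d\gtrsim sK\eps^{-2}d^{-9/2}.
\]

To obtain $w=\one$, add an outside player with response $z^+$ and one link, of weight $W$, to $r_J$. The local data remain independent of $\sigma$. As $W\to\infty$, the effects and the linear range, divided by $W$, converge to those above, and $\kappa$ converges to its value above. The relevant inequalities are strict, so they persist for large $W$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{c-rel}:} Give each pair $(i,j)$ with $\lo g_{ij}<\hi g_{ij}$ the value $\delta\hi b_ix_j^*$. For each value $v$ that occurs, consider the subinterval around $G$ in which only pairs of value at most $v$ may change. By monotonicity of centralities and equilibria, its linear range is at most $s^2v$. Apply Proposition \ref{p-bits}(i) to each subinterval with accuracy $\eps/s^2$. To evaluate $C\ne0$, use the largest value $v$ among the pairs that it changes. The error is at most $\eps v\le\eps\delta\,\hi b'|C|x^*$. \hfill$\Box$

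\begin{thebibliography}{99}
\small
\bibitem{AW} Amini, H. and Z. Wu (2026). Local weak limits for equilibrium and risk in economic networks. arXiv:2609.27107.
\bibitem{BCZ} Ballester, C., A. Calv\'o-Armengol and Y. Zenou (2006). Who's who in networks. Wanted: The key player. \emph{Econometrica} 74, 1403--1417.
\bibitem{BK} Barron, A. and J. Klusowski (2018). Approximation and estimation for high-dimensional deep learning networks. arXiv:1809.03090.
\bibitem{BBD} Belhaj, M., Y. Bramoull\'e and F. Dero\"ian (2014). Network games under strategic complementarities. \emph{Games and Economic Behavior} 88, 310--319.
\bibitem{BS} Brezis, H. and W. Strauss (1973). Semi-linear second-order elliptic equations in $L^1$. \emph{Journal of the Mathematical Society of Japan} 25, 565--590.
\bibitem{BD} Brock, W. and S. Durlauf (2001). Discrete choice with social interactions. \emph{Review of Economic Studies} 68, 235--260.
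\bibitem{DB} D\"orfler, F. and F. Bullo (2013). Kron reduction of graphs with applications to electrical networks. \emph{IEEE Transactions on Circuits and Systems I} 60, 150--163.
\bibitem{PL} Exact incompressibility and an approximation lower bound for three-terminal power-law networks (2026). arXiv:2612.22878.
\bibitem{GRS} Golowich, N., A. Rakhlin and O. Shamir (2018). Size-independent sample complexity of neural networks. \emph{Conference on Learning Theory}.
\bibitem{Kh} Khasminskii, R. (1959). On positive solutions of the equation $\mathfrak Au+Vu=0$. \emph{Theory of Probability and Its Applications} 4, 309--318.
\bibitem{LT} Ledoux, M. and M. Talagrand (1991). \emph{Probability in Banach Spaces}. Springer.
\bibitem{NN} Nakhleh, J. and R. Nowak (2026). Deep neural variation spaces: A unifying perspective on depth and complexity. arXiv:2607.05546.
\bibitem{NT} Neuman, E. and S. Tuschmann (2026). Stochastic games on large sparse graphs. arXiv:2602.15557.
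\bibitem{PO} Parise, F. and A. Ozdaglar (2019). A variational inequality framework for network games: Existence, uniqueness, convergence and sensitivity analysis. \emph{Games and Economic Behavior} 114, 47--82.
\bibitem{Pi} Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique.
\bibitem{RV} Rudelson, M. and R. Vershynin (2006). Combinatorics of random processes and sections of convex bodies. \emph{Annals of Mathematics} 164, 603--648.
\bibitem{SZZ} Sun, Y., W. Zhao and J. Zhou (2021). Structural interventions in networks. arXiv:2101.12420.
\bibitem{SZZ2} Sun, Y., W. Zhao and J. Zhou (2025). Influence and connectivity in networks: A generating function approach. arXiv:2508.09492.
\bibitem{SBH} van der Schaft, A., B. Besselink and A.-M. Huijzer (2024). Kron reduction of nonlinear networks. arXiv:2403.00400.
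\end{thebibliography}

\end{document}
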